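\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\intdist}[1]{\left\|#1\right\|}
\newcommand{\Case}[1]{\smallskip\noindent\textit{Case #1.}}

\begin{document}

\title{Near-integer distances via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $N_d(X,\delta)$ for the largest number of points in a ball of radius $X$ in $\R^d$ whose mutual distances all differ from every integer by at least $\delta$. Goenka and Moore bounded this quantity by a constant times $X^{(d-1)/2}$, $X^{(d-1)/2}\log X$ or $X^{d/2}$, according to the residue of $d$ modulo $4$.

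We give a short proof, using only calculus, that $N_d(X,\delta)=O_{d,\delta}(X^{(d-1)/2})$ for every $d$. This contains their upper bound and improves it for $d\equiv 0,3\pmod 4$. We also give short self-contained proofs of their lower bounds in dimensions three and four.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $|\cdot|$ be the Euclidean norm and let $\intdist{t}=\min_{m\in\Z}|t-m|$. Given $d\in\mathbb{N}$, $\delta\in(0,1/2)$ and $X\ge1$, consider points $p_1,\dots,p_n\in\R^d$ of norm at most $X$ such that
\begin{equation}
\label{eqn:main}
    \intdist{\,|p_i-p_j|\,}\ge\delta\quad\text{whenever } i\ne j.
\end{equation}
The largest possible value of $n$ is denoted by $N_d(X,\delta)$. We study its growth in $X$ with $d$ and $\delta$ fixed.

The planar problem is due to Erd\H{o}s. S\'ark\"ozy~\cite{Sar} proved that $N_2(X,\delta)=o(X)$, and also that $N_2(X,\delta)=\Omega_\delta(X^{1/2-\ve})$ once $\delta$ is small in terms of $\ve$. Konyagin~\cite{Kon} later obtained $N_2(X,\delta)=O_\delta(X^{1/2})$. For higher dimensions, Erd\H{o}s and S\'ark\"ozy~\cite{ES} raised the following question.

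\begin{question}
\label{ques:main}
Are there $d$ and $\delta$ for which $N_d(X,\delta)/X\to\infty$ as $X\to\infty$?
\end{question}

Goenka and Moore~\cite[Theorem~1.2]{GM} extended Konyagin's theorem to all dimensions. Their bound is $O_{d,\delta}(X^{(d-1)/2})$ for $d\equiv1,2\pmod4$, with an extra factor $\log X$ for $d\equiv0\pmod4$ and an extra factor $X^{1/2}$ for $d\equiv3\pmod4$. Our main purpose is to give a simpler proof of this theorem. The proof also removes both extra factors.

\begin{theorem}
\label{thm:upper}
If $d\in\mathbb{N}$ and $\delta\in(0,1/2)$, then $N_d(X,\delta)=O_{d,\delta}(X^{(d-1)/2})$.
\end{theorem}

As in \cite{Kon,GM}, we sum a positive definite kernel over all pairs of points. The kernel in \cite{GM} is a combination of Bessel functions. Its coefficients are shown to exist by means of the Hahn--Banach, Riesz and Vivanti--Pringsheim theorems and Cauchy transforms. The errors in the Bessel asymptotics are then controlled by a slab decomposition and an induction on the dimension.

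We need none of these steps, because our kernel is explicit and its sign can be read off after integrating by parts. In the plane it is
\begin{equation*}
    K(r)=-\int_{-1}^1\Phi''(rt)\,g(t)\dd t,\qquad g(t)=(1-t^2)^{-1/2},
\end{equation*}
where $\Phi\ge0$ is a periodic, positive definite bump supported near the integers. If $r$ is far from the integers, then $\Phi(rt)$ vanishes near $t=\pm1$. Both derivatives can therefore be moved onto $g$, and $K(r)<0$ because $g$ is convex. In dimension $d$ we change $g$ and use $2\lceil d/2\rceil$ derivatives.

We also reprove the other theorem of Goenka and Moore~\cite[Theorem~1.3]{GM}.

\begin{theorem}
\label{thm:lower}
For each $\ve\in(0,1)$ there is $\delta_0>0$ such that $N_3(X,\delta)=\Omega_\ve(X^{1-\ve})$ and $N_4(X,\delta)=\Omega(X)$ whenever $0<\delta\le\delta_0$.
\end{theorem}

Here we keep their strategy, but derive both bounds from one lifting lemma. This removes the case analysis in dimension three. In dimension four, an explicit lattice path replaces the appeal to Assouad's embedding theorem~\cite{Ass}. Together, the two theorems show that $N_3(X,\delta)=O_\delta(X)$ and that no smaller exponent works for all $\delta$. In particular, a positive answer to Question~\ref{ques:main} requires $d\ge4$.

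Sections~\ref{sec:upper} and~\ref{sec:lower} contain the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}, respectively, and can be read independently. Section~\ref{sec:conclusion} collects some remarks and open problems.

\section*{Acknowledgements}

Several ideas are borrowed, although no result from the references is assumed. The counting argument is Delsarte's~\cite{Del}, and the use of positive definiteness in this problem is Konyagin's. Averaging a one-dimensional positive definite function over directions is known as Matheron's turning bands method~\cite{Mat}. A planar kernel that is negative at all distances away from the integers appears in a note of Chojecki~\cite{Cho}, which we cite from memory; it is a series of Bessel functions analysed by Poisson summation. The digit construction in Section~\ref{sec:lower} is a variant of those in \cite{Sar,GM}, the lifting lemma is a variant of \cite[Lemma~3.3]{GM}, and the lattice path is a von Koch curve in the spirit of~\cite{Ass}.

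\section{Upper bound}
\label{sec:upper}

The following lemma lists the properties of the kernel. We deduce Theorem~\ref{thm:upper} from it first, and construct the kernel afterwards.

\begin{lemma}
\label{lem:kernel}
Let $d\ge2$ and $\delta\in(0,1/2)$. There are constants $c=c(d)>0$ and $C=C(d,\delta)$ such that, for every $X\ge1$, some function $K\colon[0,\infty)\to\R$ satisfies
\begin{enumerate}
    \item[(i)] $\sum_{i,j}K(|p_i-p_j|)\ge0$ for all $p_1,\dots,p_n\in\R^d$;
    \item[(ii)] $K(0)\le C$;
    \item[(iii)] $K(r)\le-cX^{-(d-1)/2}$ whenever $r\le2X$ and $\intdist{r}\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $p_1,\dots,p_n$ have norm at most $X$ and satisfy \eqref{eqn:main}. If $d=1$, they are $\delta$-separated modulo $1$, so $n\le1/\delta$. If $d\ge2$, then Lemma~\ref{lem:kernel} gives
\begin{equation*}
    0\le\sum_{i,j}K(|p_i-p_j|)\le Cn-cn(n-1)X^{-(d-1)/2},
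\end{equation*}
so $n\le1+(C/c)X^{(d-1)/2}$.
\end{proof}

Now fix $d\ge2$ and $X\ge1$, put $a=(d-1)/2$ and $q=\lceil d/2\rceil$, and define
\begin{equation*}
    g(t)=\frac{(1-t^2)^a}{b^2-t^2}\quad(-1<t<1),\qquad\text{where }
    b=\begin{cases}1&\text{if $d$ is even},\\ 1+1/X&\text{if $d$ is odd}.\end{cases}
\end{equation*}
We move $b$ away from $1$ for odd $d$ because $g$ would otherwise be a polynomial with $g^{(2q)}=0$. Since $0<g(t)\le(1-t^2)^{-1/2}$, we have $\int_{-1}^1g\le\pi$. We need two further facts: $g$ is the projection of a radial measure, and $g^{(2q)}$ has constant sign.

\begin{lemma}
\label{lem:projection}
There is a finite positive measure $\mu$ on $\R^d$ such that, for all $x\in\R^d$ and all continuous $f\colon\R\to\R$,
\begin{equation*}
    \int f(\langle x,\xi\rangle)\dd\mu(\xi)=\int_{-1}^1f(|x|t)\,g(t)\dd t.
\end{equation*}
\end{lemma}

\begin{proof}
It suffices to find a rotation invariant positive measure under which the coordinate $\xi_1$ has density proportional to $g$. For even $d$ we have $g(t)=(1-t^2)^{(d-3)/2}$, so surface measure on the unit sphere will do. For odd $d$, take $(b^2-|\xi|^2)^{-a-1}\dd\xi$ on the unit ball. By polar coordinates in the $2a$-dimensional slice $\xi_1=t$, the density of $\xi_1$ is proportional to
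\begin{equation*}
    \int_0^{\sqrt{1-t^2}}\frac{2a\,s^{2a-1}\dd s}{(b^2-t^2-s^2)^{a+1}}
    =\frac{1}{b^2-t^2}\left[\frac{s^{2a}}{(b^2-t^2-s^2)^a}\right]_{s=0}^{\sqrt{1-t^2}}
    =\frac{g(t)}{(b^2-1)^a}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}
\label{lem:sign}
The function $G=(-1)^{q-1}g^{(2q)}$ is positive on $(-1,1)$. Moreover, there is $c_d>0$, depending only on $d$, such that
\begin{equation}
\label{eqn:G}
    G(t)\ge c_dX^{-a}r^{2q+1}\quad\text{if } 0<r\le2X,\ \ 0\le t<1\ \text{ and }\ 1-t\le1/r.
\end{equation}
\end{lemma}

\begin{proof}
We treat the two parities in turn.

\Case{1} $d$ is even, so $a=q-1/2$. The binomial series gives
\begin{equation*}
    g(t)=(1-t^2)^{a-1}=\sum_{j\ge0}\frac{(1-a)(2-a)\cdots(j-a)}{j!}\,t^{2j}.
\end{equation*}
For $j\ge q$, the numerator has exactly $q-1$ negative factors and no zero factor. Hence $G>0$. Applying the Leibniz rule to $(1-t)^{a-1}(1+t)^{a-1}$, we find that
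\begin{equation*}
    \lim_{t\to1^-}(1-t)^{2q+1-a}g^{(2q)}(t)=2^{a-1}(a-1)(a-2)\cdots(a-2q)\ne0.
\end{equation*}
The positive continuous function $(1-t)^{2q+1-a}G(t)$ is therefore bounded below on $[0,1)$ by some $c'=c'(d)>0$. In the range of \eqref{eqn:G}, this gives $G(t)\ge c'r^{2q+1-a}\ge c'(2X)^{-a}r^{2q+1}$.

\Case{2} $d$ is odd, so $a=q-1$. By polynomial division, $g$ differs from
\begin{equation*}
    \frac{(1-b^2)^a}{b^2-t^2}=\frac{(1-b^2)^a}{2b}\left(\frac1{b-t}+\frac1{b+t}\right)
\end{equation*}
by a polynomial of degree $2a-2<2q$. Hence
\begin{equation*}
    G(t)=\frac{(2q)!\,(b^2-1)^a}{2b}\left(\frac1{(b-t)^{2q+1}}+\frac1{(b+t)^{2q+1}}\right)>0.
\end{equation*}
Now \eqref{eqn:G} follows from $b\le2$, $b^2-1\ge1/X$ and $b-t\le1/X+1/r\le3/r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Choose a smooth $1$-periodic function $\psi\ge0$, depending only on $\delta$, such that $\int_0^1\psi=1$ and $\psi(u)=0$ for $\intdist{u}\ge\delta/4$. Define
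\begin{equation*}
    \Phi(u)=\int_0^1\psi(v+u)\psi(v)\dd v,\qquad
    K(r)=(-1)^q\int_{-1}^1\Phi^{(2q)}(rt)\,g(t)\dd t.
\end{equation*}
The function $\Phi$ is smooth, nonnegative, even and $1$-periodic. It has integral $1$ over a period and vanishes for $\intdist{u}\ge\delta/2$. Integrating by parts $q$ times and translating $v$, we get
\begin{equation*}
    (-1)^q\Phi^{(2q)}(u-u')=\int_0^1\psi^{(q)}(v+u)\,\psi^{(q)}(v+u')\dd v.
\end{equation*}
This gives (ii) with $C=\pi\int_0^1(\psi^{(q)})^2$. Combined with Lemma~\ref{lem:projection}, it also gives (i):
\begin{equation*}
    \sum_{i,j}K(|p_i-p_j|)=\int\!\int_0^1\Big(\sum_j\psi^{(q)}\big(v+\langle p_j,\xi\rangle\big)\Big)^2\dd v\dd\mu(\xi)\ge0.
\end{equation*}

For (iii), let $0<r\le2X$ and $\intdist{r}\ge\delta$. Then $\Phi(rt)$ vanishes for $t$ near $\pm1$, so we can integrate by parts $2q$ times without boundary terms:
\begin{equation*}
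    -K(r)=r^{-2q}\int_{-1}^1\Phi(rt)\,G(t)\dd t.
\end{equation*}
By Lemma~\ref{lem:sign}, the integrand is nonnegative. Keeping only the range $\lfloor r\rfloor/r\le t<1$, where \eqref{eqn:G} applies, and substituting $u=rt$, we obtain
\begin{equation*}
    -K(r)\ge c_dX^{-a}\int_{\lfloor r\rfloor}^r\Phi(u)\dd u=\frac{c_d}{2}X^{-a}.\qedhere
\end{equation*}
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Both constructions are graphs of maps that are defined on a set of integers and behave like a square root on distances. The next lemma shows that such graphs satisfy \eqref{eqn:main}. We write $|\cdot|_\infty$ for the maximum norm.

\begin{lemma}
\label{lem:lift}
Let $A$ be a set of nonnegative integers containing $0$, and let $0<c\le C$. Suppose that $\phi\colon A\to\R^{d-1}$ satisfies $\phi(0)=0$ and
\begin{equation}
\label{eqn:snow}
    c|m-n|\le|\phi(m)-\phi(n)|^2\le C|m-n|\quad\text{for all } m,n\in A.
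\end{equation}
Then $N_d(X,\delta)\ge|A\cap[0,X-1]|$ for $0<\delta\le c/(3C)$.
\end{lemma}

\begin{proof}
Put $p_n=(n,\phi(n)/\sqrt{C})$. For distinct $m,n\in A$, let $\ell=|m-n|$ and $r=|p_m-p_n|$. Then $c\ell/C\le r^2-\ell^2\le\ell$, and in particular $2\ell\le r+\ell\le3\ell$. Dividing gives $c/(3C)\le r-\ell\le1/2$. Thus $\intdist{r}\ge\delta$, and taking $m=0$ shows that $|p_n|\le n+1/2$.
\end{proof}

\begin{proposition}
\label{prop:three}
Let $k\ge3$ be an integer and let $0<\delta\le1/(6k^8)$. Then
\begin{equation*}
    N_3(X,\delta)\ge(X/k^2)^{\log(k-1)/\log k}.
\end{equation*}
\end{proposition}

\begin{proof}
List the $(k-1)^2$ points of $\{0,\dots,k-2\}^2$ as $v_0,v_1,\dots$, with $v_0=0$. Let $A$ consist of the integers $n=\sum_{i\ge0}n_ik^{2i}$ with digits $0\le n_i<(k-1)^2$, and put $\phi(n)=\sum_{i\ge0}k^iv_{n_i}$.

Suppose that two integers have all their base $\beta$ digits at most $\beta-2$, and that $j$ is the highest position at which they differ. The lower positions contribute less than $\frac{\beta-2}{\beta-1}\beta^j$ to their difference, so the distance between them lies in $[\beta^{j-1},\beta^{j+1}]$. We apply this to distinct $m,n\in A$ with $\beta=k^2$, and to the coordinates of $\phi(m)$ and $\phi(n)$ with $\beta=k$. If $j$ is the largest index with $m_j\ne n_j$, we get
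\begin{equation*}
    k^{2j-2}\le|m-n|\le k^{2j+2}\quad\text{and}\quad k^{j-1}\le|\phi(m)-\phi(n)|_\infty\le k^{j+1}.
\end{equation*}
So \eqref{eqn:snow} holds with $c=k^{-4}$ and $C=2k^4$. Choose the integer $J$ with $k^{2J}\le X<k^{2J+2}$. Lemma~\ref{lem:lift} gives $N_3(X,\delta)\ge(k-1)^{2J}$, which implies the claim.
\end{proof}

With one more dimension, we can take $A$ to be an interval.

\begin{proposition}
\label{prop:four}
There is an absolute constant $\delta_1>0$ such that $N_4(X,\delta)\ge\lfloor X\rfloor$ for $0<\delta\le\delta_1$.
\end{proposition}

\begin{proof}
All paths below run at unit speed along edges of $\Z^3$. We first define a path $w$ from $0$ to $16e_1$, where $e_1=(1,0,0)$. Fix a spiral of $24$ steps that starts at the centre of the grid $\{-2,\dots,2\}^2$ and visits all its points. The path $w$ follows the first coordinate axis, with five detours. On reaching $xe_1$ with $x\in\{3,5,7,9,11\}$, it runs out along the spiral in the plane perpendicular to $e_1$, takes the step $e_1$, and runs back along the spiral to $(x+1)e_1$.

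This path is injective and has length $16+10\cdot24=256$. It visits its vertices with first coordinate $x$ at time $t=x$ if $x\le2$, at times $25x-72\le t\le25x-48$ if $3\le x\le12$, and at time $t=x+240$ if $x\ge13$. In each case $|t-16x|\le60$. By linearity between vertices,
\begin{equation}
\label{eqn:w}
    |w(t)-(t/16)e_1|_\infty\le4\quad\text{for } 0\le t\le256.
\end{equation}

Next define paths $\phi_j\colon[0,256^j]\to\R^3$, starting from $\phi_0(t)=te_1$. To obtain $\phi_{j+1}$, dilate $\phi_j$ by $16$ and replace each dilated edge by a copy of $w$. Explicitly, for integers $0\le n<256^j$, put
\begin{equation*}
    \phi_{j+1}(256n+t)=16\phi_j(n)+R_{j,n}w(t)\quad(0\le t\le256),
\end{equation*}
where $R_{j,n}$ is a signed permutation matrix taking $e_1$ to $\phi_j(n+1)-\phi_j(n)$.

We claim that every $\phi_j$ is injective. Consider a vertex of the copy of $w$ that replaces a dilated edge $E$, and suppose that it does not lie on $E$. Its coordinate along $E$ is at distance at least $3$ from $16\Z$. Its other two coordinates are within $2$ of $16\Z$, and are not both in $16\Z$. So the vertex lies on no dilated edge. It also determines $E$, since rounding those two coordinates to $16\Z$ gives an interior point of $E$. Thus two copies of $w$ meet only where their dilated edges do, and the claim follows by induction.

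Fix $J$ with $256^J\ge X$. By \eqref{eqn:w}, we have $|\phi_{j+1}(t)-16\phi_j(t/256)|_\infty\le4$. Iterating gives
\begin{equation}
\label{eqn:approx}
    |\phi_J(t)-16^i\phi_{J-i}(t/256^i)|_\infty\le\tfrac4{15}\,16^i\quad\text{for } 0\le i\le J,\ \ 0\le t\le256^J.
\end{equation}
Let $m,n$ be distinct elements of $A=\{0,\dots,256^J\}$. If $|m-n|\le2$, then $1\le|\phi_J(m)-\phi_J(n)|\le2$. Otherwise, choose $0\le i<J$ with $2<|m-n|/256^i\le512$. By injectivity, the points $\phi_{J-i}(m/256^i)$ and $\phi_{J-i}(n/256^i)$ lie on disjoint lattice edges. Their distance in the maximum norm is therefore at least $1$, and it is at most $512$ since the path has unit speed. Now \eqref{eqn:approx} yields
\begin{equation*}
    \tfrac7{15}\,16^i\le|\phi_J(m)-\phi_J(n)|_\infty\le513\cdot16^i.
\end{equation*}
By the choice of $i$, the map $\phi_J$ satisfies \eqref{eqn:snow} on $A$ with absolute constants, and Lemma~\ref{lem:lift} completes the proof.
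\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $k\ge3$ with $k-1\ge k^{1-\ve}$, put $\delta_0=\min\{1/(6k^8),\delta_1\}$, and apply Propositions~\ref{prop:three} and~\ref{prop:four}.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

In dimensions $d\equiv3\pmod4$, the trigonometric polynomial required by the method of Goenka and Moore does not exist~\cite[Lemma~2.4]{GM}. That obstruction concerns kernels whose Fourier transforms are supported on spheres of integer radius. It does not apply to our kernel, because for odd $d$ the measure $\mu$ is spread over a ball.

Our proof also gives an explicit dependence on $\delta$. Taking $\psi$ to be the periodisation of a fixed bump rescaled to width $\delta/2$, we have $\int_0^1(\psi^{(q)})^2=O_d(\delta^{-2q-1})$, and hence
\begin{equation*}
    N_d(X,\delta)=O_d\big(\delta^{-2\lceil d/2\rceil-1}X^{(d-1)/2}\big).
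\end{equation*}
We have not optimised the dependence on $\delta$ in either theorem. In particular, \cite[Proposition~3.2]{GM} allows a larger $\delta$ in terms of $k$ than our Proposition~\ref{prop:three}.

Question~\ref{ques:main} remains open for $d\ge4$. For small fixed $\delta$, the growth of $N_4(X,\delta)$ lies between $X$ and $X^{3/2}$, while that of $N_3(X,\delta)$ is at most linear.

\begin{problem}
Is $N_3(X,\delta)=o(X)$ for every fixed $\delta$? Is $N_4(X,\delta)/X$ unbounded for some $\delta$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{Ass}
P.~Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

\bibitem{Cho}
P.~Chojecki, online note on Erd\H{o}s Problem 953 (planar sets avoiding integer distances), 2026. Cited from memory; details not verified.

\bibitem{Del}
P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

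\bibitem{ES}
P.~Erd\H{o}s and A.~S\'ark\"ozy, \emph{Some solved and unsolved problems in combinatorial number theory}, Math. Slovaca \textbf{28} (1978), 407--421.

\bibitem{GM}
R.~Goenka and K.~Moore, \emph{Point sets avoiding near-integer distances}, arXiv:2605.06621 (2026).

\bibitem{Kon}
S.~V. Konyagin, \emph{About distances between points on the plane}, Math. Notes \textbf{69} (2001), 578--581.

\bibitem{Mat}
G.~Matheron, \emph{The intrinsic random functions and their applications}, Adv. in Appl. Probab. \textbf{5} (1973), 439--468.

\bibitem{Sar}
A.~S\'ark\"ozy, \emph{On distances near integers, I, II}, Studia Sci. Math. Hungar. \textbf{11} (1976), 37--50 and 105--111.

\end{thebibliography}

\end{document}
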